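\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\hl}{\hat\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\rr}{\mathsf r}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability of standing waves at the oscillatory Turing bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stability on the whole line of the small standing waves that bifurcate at an oscillatory Turing instability of a general reaction diffusion system with nonzero group velocity. The amplitude equations for this bifurcation are singular in the amplitude $\e$, and are usually replaced by mean-field equations. By a two-parameter matrix perturbation analysis modeled on that of Wheeler and Zumbrun, we show that, borderline cases aside, three explicit conditions are necessary and sufficient for diffusive spectral stability in the underlying PDE. Two are the mean-field conditions. The third is a sign condition on the wave number, and it removes one half of the mean-field stability band. We also prove that diffusive spectral stability implies nonlinear stability for such patterns, which are periodic in both space and time and carry two phase modes.
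\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the stability on $\R$ of small standing waves
\begin{equation}\label{sw}
\bar u(x,t)=U(kx,\omega t),
\end{equation}
with $U$ $2\pi$-periodic in both arguments and even in the first, of a system
\begin{equation}\label{rd}
u_t=Du_{xx}+F(u;\mu),\qquad u\in\R^N .
\end{equation}
Here $D+D^T>0$, $F$ is smooth, and $F(0;\mu)=0$. Let $S(k,\mu)=F_u(0;\mu)-k^2D$. Subscripts $r$ and $i$ denote real and imaginary parts. We assume an oscillatory Turing, or wave, instability \cite{T} at $\mu=0$.

\begin{itemize}
\item[(H1)] For $k\ge0$, all eigenvalues of $S(k,0)$ have negative real part, except for one pair of algebraically simple eigenvalues $\pm i\omega_*$, $\omega_*>0$, at a single $k=k_*>0$.
\item[(H2)] The eigenvalue $\Lambda(k,\mu)$ continuing $i\omega_*$ satisfies at $(k_*,0)$
\[
\Lambda_k=is,\quad \Lambda_{kk}=-2a,\quad \Lambda_\mu=b,\qquad s\in\R\setminus\{0\},\quad a_r>0,\quad b_r>0 .
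\]
\end{itemize}

Left- and right-moving waves then lose stability together. For $\mu=\e^2$, their envelopes formally satisfy, with $\hat x=\e x$ and $\hat t=\e^2t$,
\begin{equation}\label{amp}
\begin{aligned}
A_{\hat t}&=\phantom{-}\e^{-1}sA_{\hat x}+aA_{\hat x\hat x}+bA-(c|A|^2+d|B|^2)A,\\
B_{\hat t}&=-\e^{-1}sB_{\hat x}+aB_{\hat x\hat x}+bB-(c|B|^2+d|A|^2)B,
\end{aligned}
\end{equation}
with $c,d\in\C$ as in \eqref{cd} below. No change of frame removes both singular terms.

\smallskip\noindent\textbf{Existence.}
We assume that standing waves are supercritical:
\begin{itemize}
\item[(H3)] $c_r+d_r>0$.
\end{itemize}
For $k=k_*+\e\kappa$ and $\kappa^2<\kappa_E^2:=b_r/a_r$, there is then a solution \eqref{sw} made of two counterpropagating waves of amplitude $\e R+O(\e^2)$, where
\begin{equation}\label{R}
R^2=\frac{b_r-a_r\kappa^2}{c_r+d_r}.
\end{equation}
Throughout, $\kappa$ lies in a compact interval $I\subset(-\kappa_E,\kappa_E)$.

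\smallskip\noindent\textbf{Stability.}
Let $L=D\partial_x^2+F_u(\bar u;\mu)$. We call $\lambda\in\C/i\omega\mathbb Z$ an \emph{exponent} at Bloch number $\xi\in[-k/2,k/2]$ if $v_t=Lv$ has a nonzero solution $e^{\lambda t+i\xi x}V(kx,\omega t)$ with $V$ doubly $2\pi$-periodic. Equivalently, $e^{2\pi\lambda/\omega}$ is an eigenvalue of the monodromy operator $\Pi(\xi)$, and we count multiplicity accordingly. The wave is \emph{unstable} if some exponent has positive real part. Both $\bar u_x$ and $\bar u_t$ give $\lambda=0$ at $\xi=0$. Adapting \cite{S1}, we call the wave \emph{diffusively stable} if:
\begin{itemize}
\item[(D1)] every exponent with $(\lambda,\xi)\ne(0,0)$ has $\Re\lambda<0$;
\item[(D2)] at $\xi=0$, the exponent $0$ has algebraic multiplicity two;
\item[(D3)] the two exponents near $0$ satisfy $\lambda_\pm(\xi)=is_\pm\xi-\cD_\pm\xi^2+O(\xi^3)$, with real $s_+\neq s_-$ and $\cD_\pm>0$.
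\end{itemize}

\smallskip\noindent\textbf{Mean-field reduction.}
The two envelopes in \eqref{amp} pass each other quickly. It is therefore customary to replace $|B|^2$ in the first equation, and $|A|^2$ in the second, by their spatial averages \cite{KD}. The resulting mean-field equations give two stability conditions:
\begin{gather}
c_r>d_r,\tag{S1}\label{S1}\\
P_\kappa(z)>0\quad\text{for all } z\ge0,\tag{S2}\label{S2}
\end{gather}
where $P_\kappa$ is the cubic polynomial
\begin{equation}\label{P}
P_\kappa(z)=(a_rz+c_rR^2)^2\big(|a|^2z+2R^2\Re(a\bar c)-4a_r^2\kappa^2\big)-4a_r^2\kappa^2(a_iz+c_iR^2)^2 .
\end{equation}
Condition \eqref{S2} is the plane wave criterion for one complex Ginzburg--Landau equation. At $z=0$ it is the Eckhaus condition
\begin{equation}\label{D0}
\cD_0:=\frac{\Re(a\bar c)}{c_r}-\frac{2a_r^2\kappa^2|c|^2}{R^2c_r^3}=\frac{P_\kappa(0)}{2R^6c_r^3}>0 .
\end{equation}
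Both conditions are even in $\kappa$.

\subsection{Previous work}
Existence of standing and traveling waves, and their stability under co-periodic perturbations, are the content of the $O(2)$ Hopf theorem \cite{GSS}. See \cite{VC} for the coefficients in reaction diffusion systems.

Sideband stability has been studied through amplitude equations. Coullet, Fauve and Tirapegui \cite{CFT} derived coupled phase equations for standing waves. Mean-field equations were introduced by Knobloch and De Luca \cite{KD}; see also \cite{Kn,MV}. Pierce and Wayne \cite{PW} and Schneider \cite{S2} justified such equations on time intervals of length $O(\e^{-2})$, which does not decide stability.

The closest earlier work is that of Riecke and Kramer \cite{RK}. They computed the long- and short-wave stability limits of the coupled Ginzburg--Landau equations, found that the stable band is displaced from the center, and discussed the crossover to the mean-field equations. Thus the displacement of the band is known at the level of amplitude equations. Our contribution is to prove it for the PDE, and to prove that no further instability occurs.

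Rigorous Eckhaus theorems are available when a single envelope bifurcates \cite{M,S1,WZ1}. Nonlinear diffusive stability is known for wave trains \cite{S1,JZ,SSSU,JNRZ} and for homogeneous oscillations \cite{GS}. We know of no theorem of either kind for standing waves. \"Ozer, \c Seng\"ul and Tiryakioglu \cite{OST}, who treat $O(2)$ Hopf bifurcation in a class of conservative systems, recently pointed out the same gap and listed sideband stability as an open problem.

Our method comes from Wheeler and Zumbrun \cite{WZ}, who studied a different singular system: one Ginzburg--Landau equation coupled to fast mean modes. We take three ideas from that paper. The frequency axis is divided into regions according to its size relative to $\e$. The degeneracy at the origin is removed by a balancing transformation. Finally, the diffusion coefficient is shown to depend affinely on a function of the rescaled frequency, so that only two endpoint values need to be checked.

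\subsection{Main results}\

\smallskip\noindent\textbf{Main result 1.}
Borderline cases aside, a small standing wave is diffusively stable if and only if \eqref{S1} and \eqref{S2} hold and its phase diffusivity $\cD_\e(\kappa)$ is positive (Theorem \ref{main}). Moreover,
\begin{equation}\label{De}
\cD_\e(\kappa)=\frac{K\kappa}{\e R^2}+O(1),\qquad K:=\frac{2a_r\,s\,d_r\Im(\bar cd)}{(c_r^2-d_r^2)^2}.
\end{equation}
For $K\neq0$ and fixed $\kappa\ne0$, the third condition is therefore
\begin{equation}\tag{S3}\label{S3}
\kappa\,s\,d_r\Im(\bar cd)>0 .
\end{equation}
So the mean-field criterion is correct on one half of its band and wrong on the other half. The theorem is uniform through $\kappa=0$, where the change occurs across a single curve $\kappa_*(\e)=O(\e)$. For the traveling waves, by contrast, the mean-field criterion is correct (Proposition \ref{tw}).

\smallskip\noindent\textbf{Main result 2.}
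A diffusively stable doubly periodic solution, of any amplitude, is nonlinearly stable under small perturbations in $L^1\cap H^1$ (Theorem \ref{nl}). Perturbations decay like $t^{-1/2}$ in $L^\infty$, and like $t^{-1}$ after a modulation of the spatial and temporal phases.

Together, the two results show that \eqref{rd} has a band of nonlinearly stable standing waves whenever $c_r>|d_r|$, $\Re(a\bar c)>0$ and $K\ne0$. Appendix \ref{ex} gives an example.

\subsection{Discussion and open problems}
The instability that \eqref{S3} excludes has growth rate of order $\e^3$ (Remark \ref{rate}), so it does not contradict the approximation theorems \cite{PW,S2}. This rate is also the size of the terms neglected in \eqref{amp}. For that reason we balance the exact Lyapunov--Schmidt matrix of the PDE, and never truncate it.

We do not treat group velocities $s=O(\e)$, wave numbers tending to $\pm\kappa_E$, or systems with conservation laws such as those of \cite{OST}. The constants in Theorem \ref{nl} depend on the wave, and estimates uniform in $\e$ remain open.

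\section{Reduction to a matrix perturbation problem}

The reduction follows Mielke's approach \cite{M}, carried out here on the space-time torus.

\subsection{Existence}\label{s:ex}
Put $y=kx$ and $\tau=\omega t$. Let $Y=L^2(\mathbb T^2;\R^N)$ and $X=\{U\in Y:U_\tau,U_{yy}\in Y\}$, so that $X\subset C^0(\mathbb T^2)$. The map
\[
U\mapsto\omega U_\tau-k^2DU_{yy}-F(U;\mu)
\]
is smooth from $X$ to $Y$. At the base point $(U,\omega,k,\mu)=(0,\omega_*,k_*,0)$, its derivative acts on $e^{i(jy+l\tau)}$ as the matrix $il\omega_*-S(jk_*,0)$. By (H1), this matrix is singular only for $|j|=|l|=1$. Otherwise it has an inverse $\mathcal R_{jl}=O((1+j^2+|l|)^{-1})$. The derivative is thus Fredholm of index zero, with kernel
\begin{equation}\label{ker}
(Ae^{i(\tau+y)}+Be^{i(\tau-y)})\rr+c.c.,\qquad A,B\in\C .
\end{equation}
Here $\rr$ and $\ell$ are right and left eigenvectors of $S(k_*,0)$ for $i\omega_*$, with $\ell\rr=1$.

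The Schur complement of $z-S(k,\mu)$ with respect to the projection $\rr\ell$ has the form
\begin{equation}\label{n}
n(z,k,\mu)\,\big(z-\Lambda(k,\mu)\big),
\end{equation}
where $n$ is holomorphic in $(z,k)$ and equals $1$ at $(i\omega_*,k_*,0)$. Lyapunov--Schmidt reduction, equivariant under translations and reflection \cite[Ch.~XVII]{GSS}, gives the equations $g(|A|^2,|B|^2)A=0$ and $g(|B|^2,|A|^2)B=0$. The function $g$ is smooth and depends on $(\omega,k,\mu)$, and
\[
g(p_1,p_2)=n\,(i\omega-\Lambda(k,\mu))+(c+o(1))p_1+(d+o(1))p_2
\]
near the base point. If $F_2$ and $F_3$ are the symmetric quadratic and cubic Taylor forms of $F(\cdot\,;0)$, then
\begin{equation}\label{cd}
\begin{aligned}
-c&=\ell\big[3F_3(\rr,\rr,\bar\rr)+4F_2(\rr,\mathcal R_{00}F_2(\rr,\bar\rr))+2F_2(\bar\rr,\mathcal R_{22}F_2(\rr,\rr))\big],\\
-d&=\ell\big[6F_3(\rr,\rr,\bar\rr)+4F_2(\rr,(\mathcal R_{00}+\mathcal R_{20})F_2(\rr,\bar\rr))+4F_2(\bar\rr,\mathcal R_{02}F_2(\rr,\rr))\big].
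\end{aligned}
\end{equation}

Set $A=B=\varrho$, $\mu=\e^2$ and $k=k_*+\e\kappa$. By (H3), the implicit function theorem solves $g=0$ for $(\varrho^2,\omega)$, and
\begin{equation}\label{bif}
\varrho=\e R+O(\e^2),\qquad i\omega-\Lambda(k,\mu)=-(c+d)\varrho^2+O(\e^3).
\end{equation}
This is the standing wave. It is smooth in $(\e,\kappa)$ up to $\e=0$. By \eqref{ker}, $\bar u_x$ and $\bar u_t$ are linearly independent.

\subsection{The reduced matrix}
For $q\in\C$, write
\[
[q]=\begin{pmatrix}q_r&-q_i\\ q_i&q_r\end{pmatrix},\qquad \hat q=2R^2q,\qquad Q_q=\begin{pmatrix}\hat q_r&0\\ \hat q_i&0\end{pmatrix},
\]
and define $M(\chi)=\chi^2[a]+2\kappa\chi[ia]-Q_c$. We use the variables
\begin{equation}\label{scale}
\xi=\e\sigma,\qquad \chi=i\sigma,\qquad \lambda=is\xi+\e^2\hl .
\end{equation}

\begin{proposition}\label{red}
Let $(\hl,\chi)$ range over a bounded subset of $\C^2$, and let $\e$ be small. Then the exponents are, with multiplicity, the zeros of $\det\hat E$, where
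\begin{equation}\label{E}
\hat E=\begin{pmatrix}\hl-M(\chi)&Q_d\\ Q_d&\hl+2s\chi/\e-M(-\chi)\end{pmatrix}+\e\,\mathcal E(\hl,\chi;\e,\kappa).
\end{equation}
The matrix $\mathcal E$ is holomorphic in $(\hl,\chi)$, real for real $(\hl,\chi)$, and smooth in $(\e,\kappa)$ up to $\e=0$. Its second and fourth columns vanish at $\hl=\chi=0$.
\end{proposition}

\begin{proof}
With $\nu=i\xi$, the exponents are the values of $\lambda$ at which
\[
\mathcal B=\lambda+\omega\partial_\tau-D(k\partial_y+\nu)^2-F_u(U;\mu)
\]
has a kernel. Jordan chains of $\mathcal B$ correspond to Floquet solutions with polynomial factors in $t$, so multiplicities agree with those for $\Pi(\xi)$. For small $(\lambda,\nu)$, take the Schur complement of $\mathcal B$ with respect to the projection onto the complexification of \eqref{ker}. This is a $4\times4$ matrix whose determinant has the same zeros, with the same multiplicities. Let $(\alpha,\alpha^*,\beta,\beta^*)$ be the coordinates corresponding to $(A,\bar A,B,\bar B)$.

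For the moment, regard $(\varrho,\omega,k,\mu)$ as independent parameters, with $U$ the solution of the complementary equation in \S\ref{s:ex}. The Schur complement is even in $\varrho$, since $\tau\mapsto\tau+\pi$ changes the sign of \eqref{ker}. At $\varrho=0$ it is diagonal, with entries of the form \eqref{n} or its conjugate. Divide each row by its factor $n$, and call the result $E$.

At $\lambda=\nu=0$, the Schur complement is the Jacobian of the reduced equations at $A=B=\varrho$. Hence, at the base point, the coefficient of $\varrho^2$ in the $\alpha$-row is $(2c+d)\alpha+c\alpha^*+d(\beta+\beta^*)$. By \eqref{bif}, the $\alpha$-row of $E$ is
\begin{equation}\label{row}
\big(\lambda-\Lambda(k+\xi,\mu)+\Lambda(k,\mu)\big)\alpha+\e^2R^2\big(c(\alpha+\alpha^*)+d(\beta+\beta^*)\big)+O\big(\e^2(\e+|\lambda|+|\xi|)\big).
\end{equation}
The $\beta$-row follows by exchanging $\alpha$ with $\beta$ and $\xi$ with $-\xi$. The other two rows follow by conjugation. By (H2),
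\[
\Lambda(k+\e\sigma,\mu)-\Lambda(k,\mu)=i\e s\sigma-\e^2a(2\kappa\sigma+\sigma^2)+O(\e^3).
\]
Use the coordinates $(u_1,v_1,u_2,v_2)$ given by $\alpha,\alpha^*=u_1\pm iv_1$ and $\beta,\beta^*=u_2\pm iv_2$, and set $\hat E=\e^{-2}E$. Taylor's theorem in $\e$ gives \eqref{E}.

Reality holds because $\mathcal B$ is a real operator for real $(\lambda,\nu)$. Finally, $U_y$ and $U_\tau$ lie in the kernel of $\mathcal B$ at $\lambda=\nu=0$, and their projections span the $v_1$ and $v_2$ directions. So the second and fourth columns of $\hat E$ vanish there, and hence so do those of $\mathcal E$.
\end{proof}

\begin{lemma}\label{loc}
There is $C_1$ such that, for small $\e$, every exponent with $\Re\lambda\ge0$ has $|\xi|\le C_1\e$ and has a representative with $\min_\pm|\lambda\mp is\xi|\le C_1\e^2$.
\end{lemma}

\begin{proof}
In the variables $(y,\tau)$, the operator $\Pi(\xi)$ is norm continuous in $(\xi,\e,\kappa)$. At $\e=0$, (H1) shows that its only eigenvalue of modulus at least $1$ is $1$, at $\xi=0$. So $(\lambda,\xi)\to0$ as $\e\to0$, and \eqref{row} applies.

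By \eqref{row}, $E$ is a diagonal matrix with entries $\lambda-\gamma_j$, up to $O(\e^2)$. By (H2), for small $\xi$,
\[
\gamma_j=\pm is\xi+O(\e|\xi|+\xi^2),\qquad \Re\gamma_j\le-\tfrac12a_r\xi^2+C\e|\xi| .
\]
If $E$ is singular, then $|\lambda-\gamma_j|\le C\e^2$ for some $j$. Both bounds follow.
\end{proof}

\section{Necessity of the stability conditions}

\subsection{Co-periodic perturbations}\label{s:cop}
At $\chi=0$, as $\e\to0$,
\[
\det\hat E\to\hl^2\big((\hl+\hat c_r)^2-\hat d_r^2\big).
\]
If $c_r<d_r$, the limit has the zero $\hl=\hat d_r-\hat c_r>0$, and the wave is unstable by Hurwitz's theorem.

From here to the end of Section \ref{s:suff} we assume \eqref{S1}. With (H3), this gives $c_r>|d_r|$. The second and fourth columns of $\hat E|_{\chi=0}$ are divisible by $\hl$, and $\hl^{-2}\det\hat E=\hat c_r^2-\hat d_r^2+O(\e)$ at $\hl=0$. Thus (D2) holds.

\subsection{The mean-field condition}\label{s:mf}
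Let $\sigma$ lie in a compact subset of $\R\setminus\{0\}$, and let $\hl$ be bounded. The lower right block of $\hat E$ then has an inverse of size $O(\e)$. Therefore
\begin{equation}\label{mf}
\Big(\frac{\e}{2s\chi}\Big)^2\det\hat E\to\det(\hl-M(\chi))\quad\text{uniformly as }\e\to0 .
\end{equation}

\begin{lemma}\label{cgl}
Let $\sigma\ne0$. Both eigenvalues of $M(i\sigma)$ have negative real part if $P_\kappa(\sigma^2)>0$. One has positive real part if $P_\kappa(\sigma^2)<0$.
\end{lemma}

\begin{proof}
The eigenvalues are $-p-2ia_i\kappa\sigma\pm\sqrt w$, where
\[
p=a_r\sigma^2+c_rR^2>0,\qquad w=|c|^2R^4+\big(2a_r\kappa\sigma+i(a_i\sigma^2+c_iR^2)\big)^2 .
\]
Since $2(\Re\sqrt w)^2=|w|+w_r$, the sign of $p-|\Re\sqrt w|$ is the sign of $4p^2(p^2-w_r)-w_i^2$. The latter quantity equals $4\sigma^2P_\kappa(\sigma^2)$.
\end{proof}

By \eqref{mf} and Hurwitz's theorem, the wave is unstable for small $\e$ whenever $P_\kappa$ takes a negative value on $[0,\infty)$.

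\subsection{Balancing and the phase diffusivity}\label{s:bal}
Put $\hl=\chi\zeta$. By Proposition \ref{red}, the second and fourth columns of $\hat E$ are now divisible by $\chi$. Divide the second column by $\chi$ and the fourth by $2s\chi/\e$. The fourth column becomes $(0,0,0,1)^T+O(\e)$. The only singular term left is $2s\chi/\e$ in position $(3,3)$. Hence
\begin{equation}\label{split}
\det\hat E=\frac{2s\chi^2}{\e}\Big(\frac{2s\chi}{\e}\,\Phi+\Psi\Big),
\end{equation}
where $\Phi$ is the $(3,3)$ cofactor of the balanced matrix and $\Psi$ is its determinant with the singular term deleted. Both are holomorphic in $(\zeta,\chi)$, real for real arguments, and smooth in $(\e,\kappa)$ up to $\e=0$. With $Z=\zeta+2\kappa a_i-\chi a_r$,
\begin{align*}
\Phi|_{\e=0}&=\det\begin{pmatrix}\hat c_r+\chi Z&2\kappa a_r+\chi a_i\\ \hat c_i-\chi(2\kappa a_r+\chi a_i)&Z\end{pmatrix},\\
\Psi|_{\e=\chi=0}&=\det\begin{pmatrix}\hat c_r&2\kappa a_r&\hat d_r\\ \hat c_i&Z&\hat d_i\\ \hat d_r&0&\hat c_r\end{pmatrix}
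=(\hat c_r^2-\hat d_r^2)Z-2\kappa a_r(\hat c_r\hat c_i-\hat d_r\hat d_i).
\end{align*}

At $\e=\chi=0$, both functions are affine in $\zeta$ with nonzero slope. Fix a large constant $C_2$. For $|\zeta|\le2C_2$ and small $\e$ and $|\chi|$, each of them has exactly one zero, and
\[
\Phi=\Phi_1\cdot(\zeta-\zeta_\infty(\chi)),\qquad \Psi=\Psi_1\cdot(\zeta-\zeta_0(\chi)).
\]
All four factors have the same regularity and reality as $\Phi$ and $\Psi$, and
\begin{equation}\label{h}
h:=\frac{2s\Phi_1}{\Psi_1}=h_0+O(\e+|\chi|),\qquad h_0=\frac{s\,c_r}{R^2(c_r^2-d_r^2)}\in\R\setminus\{0\}.
\end{equation}
Let $\Delta=\zeta_0-\zeta_\infty$. At $\e=0$, the zero of $\Phi$ is
\[
Z=\frac{2\kappa a_rc_i}{c_r}+\chi\Big(\frac{a_ic_i}{c_r}-\frac{2\kappa^2a_r^2|c|^2}{R^2c_r^3}\Big)+O(\chi^2).
\]
Comparing with \eqref{D0} and with the zero of $\Psi$, we find
\begin{equation}\label{coef}
\zeta_\infty'(0)=\cD_0+O(\e),\qquad \Delta(0)=-\frac{2\kappa a_rd_r\Im(\bar cd)}{c_r(c_r^2-d_r^2)}+O(\e).
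\end{equation}

For small $\delta>0$ and $\e\ll\delta$, let
\[
\Sigma=\{\chi\in i\R:|\chi|\le\delta\}\cup\{\chi\in\C:|h_0\chi|\le\e/2\}.
\]
On $\Sigma$ we have $|\e+\chi h_0|\ge\frac12\max(\e,|h_0\chi|)$, and so $|\e+\chi h|\gtrsim\e+|\chi|$. By \eqref{split}, for $0\ne\chi\in\Sigma$ the equation $\det\hat E=0$ is equivalent to
\begin{equation}\label{fp}
\zeta=\zeta_\infty(\chi)+\Delta(\chi)\,\Theta,\qquad \Theta:=\frac{\e}{\e+\chi h(\zeta,\chi)} .
\end{equation}
Let $\Theta_0=\e/(\e+\chi h_0)$. By \eqref{h}, for $|\zeta|\le2C_2$,
\begin{equation}\label{Th}
|\Theta_0|\le2,\qquad |\Theta-\Theta_0|\le\frac{C\e|\chi|}{\e+|\chi|}.
\end{equation}
By Cauchy's estimate, $\partial_\zeta\Theta$ is small on $|\zeta|\le C_2$. We take $C_2>\sup(|\zeta_\infty|+3|\Delta|)$, so that the right side of \eqref{fp} is a contraction of this disc.

Thus \eqref{fp} has a unique solution $\zeta(\chi)$ in the disc. It is holomorphic on $|h_0\chi|\le\e/2$, and $\zeta(\bar\chi)=\overline{\zeta(\chi)}$. It gives the exponents
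\begin{equation}\label{lpm}
\lambda_+(\xi)=i\xi\big(s+\e\zeta(i\xi/\e)\big),\qquad \lambda_-(\xi)=\lambda_+(-\xi),
\end{equation}
the second by reflection symmetry. By (D2), these are the two exponents near $0$. They expand as in (D3), with real speeds $s_\pm=\pm(s+O(\e))$ and with $\cD_\pm$ equal to
\begin{equation}\label{Dex}
\cD_\e:=\zeta'(0)=\zeta_0'(0)-\e^{-1}h(\zeta_0(0),0)\,\Delta(0).
\end{equation}
In particular, $\e\cD_\e$ is smooth in $(\e,\kappa)$ up to $\e=0$, and \eqref{h} and \eqref{coef} give \eqref{De}. The wave is unstable if $\cD_\e<0$, and (D3) fails if $\cD_\e=0$.

\section{Sufficiency of the stability conditions}\label{s:suff}

Assume \eqref{S1}, \eqref{S2} for all $\kappa\in I$, and $\cD_\e>0$. It remains to prove (D1). Suppose that $\lambda$ is an exponent with $\Re\lambda\ge0$. After replacing $\xi$ by $-\xi$ if necessary, we may assume $|\lambda-is\xi|\le|\lambda+is\xi|$. In the variables \eqref{scale}, Lemma \ref{loc} then gives
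\begin{equation}\label{box}
|\sigma|\le C_1,\qquad \Re\hl\ge0,\qquad |\hl|\le C_1,\qquad |\hl|\le|\hl^\sharp|,\quad\text{where }\hl^\sharp:=\hl+2s\chi/\e .
\end{equation}
We choose first $C_2$ large, then $\delta$ small, and then $\e$ small.

\subsection{Case (i): $|\sigma|\le\delta$}
We first show that $\lambda$ lies on the branch $\lambda_+$.

\begin{lemma}\label{cone}
If $\det\hat E=0$, $|\sigma|\le\delta$, and \eqref{box} holds, then $|\hl|\le C_2|\chi|$.
\end{lemma}

\begin{proof}
Suppose $|\hl|>C_2|\chi|$. Divide the second column of $\hat E$ by $\hl$ and the fourth by $\hl^\sharp$. These columns of $\mathcal E$ are $O(|\hl|+|\chi|)$, and the second column of $M(\pm\chi)$ is $O(|\chi|)$. So the new columns are the second and fourth unit vectors, up to $O(C_2^{-1}+\e)$.

Divide the third column by $\hl^\sharp+\hat c_r$, which has modulus at least $\hat c_r$ because $\Re\hl^\sharp=\Re\hl\ge0$. All entries are now bounded, and the determinant equals
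\[
\hl+\hat c_r-\frac{\hat d_r^2}{\hl^\sharp+\hat c_r}+O(C_2^{-1}+\delta+\e).
\]
The main term has modulus at least $\hat c_r-\hat d_r^2/\hat c_r>0$. This is a contradiction.
\end{proof}

If $\sigma=0$, the lemma gives $\lambda=0$. Otherwise $\hl=\chi\zeta$ with $|\zeta|\le C_2$, so $\lambda=\lambda_+(\xi)$ by \S\ref{s:bal}. The next proposition is the main estimate of the paper. It shows that the diffusivity at finite frequency is, up to a small relative error, a convex combination of $\cD_\e$ and $\cD_0$.

\begin{proposition}\label{aff}
For $|\sigma|\le\delta$ and either sign of $\cD_\e$, with $\theta=\e^2/(\e^2+h_0^2\sigma^2)$,
\begin{equation}\label{conv}
\Re\lambda_+(\xi)=-\xi^2\big(\theta\,\cD_\e+(1-\theta)\,\cD_0+e\big),\qquad |e|\le C(\e+|\sigma|)\big(\theta|\cD_\e|+1-\theta\big).
\end{equation}
The constant $C$ is independent of $\delta$ and $\e$.
\end{proposition}

\begin{proof}
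For $\chi\in\Sigma$, define
\[
\Gamma(\chi)=\frac{\zeta(\chi)-\zeta(-\chi)}{2\chi},\qquad \theta=\frac{\e^2}{\e^2-h_0^2\chi^2},\qquad e(\chi)=\Gamma(\chi)-\theta\cD_\e-(1-\theta)\cD_0 .
\]
For $\chi=i\sigma$ we have $\Gamma=\sigma^{-1}\Im\zeta$, so that $\Re\lambda_+=-\xi^2\Gamma$. It remains to bound $e$. Note that $|\theta|\asymp\e^2/(\e+|\chi|)^2$ on $\Sigma$.

By \eqref{fp} and \eqref{Th},
\[
\zeta(\chi)=\zeta_\infty(\chi)+\big(\Delta(0)+\Delta'(0)\chi\big)\Theta_0+\chi\,O\Big(\e+|\chi|+\frac{\e|\Delta(0)|}{\e+|\chi|}\Big).
\]
Since $\Theta_0=\theta\,(1-h_0\chi/\e)$, taking odd parts gives
\[
\Gamma=(1-\theta)\zeta_\infty'(0)+\theta\Big(\zeta_0'(0)-\frac{h_0\Delta(0)}{\e}\Big)+O\Big((\e+|\chi|)\Big(1+|\theta|\frac{|\Delta(0)|}{\e}\Big)\Big).
\]
By \eqref{Dex} and \eqref{h}, $|\Delta(0)|\le C\e(1+|\cD_\e|)$, and the coefficient of $\theta$ is $\cD_\e+O(\e(1+|\cD_\e|))$. Together with \eqref{coef}, this gives
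\begin{equation}\label{crude}
|e(\chi)|\le C(\e+|\chi|)\big(1+|\theta||\cD_\e|\big)\quad\text{on }\Sigma .
\end{equation}

If $\chi=i\sigma$ and $|h_0\sigma|\ge\e/2$, then $1-\theta\ge1/5$, and \eqref{crude} is the claim. On the disc $|h_0\chi|\le\e/2$, the function $e$ is holomorphic and even, and $e(0)=0$. The Schwarz lemma improves \eqref{crude} there to
\[
|e(\chi)|\le C\e(1+|\cD_\e|)\,|\chi|^2/\e^2 .
\]
For $\chi=i\sigma$ in this disc, $\theta\ge4/5$ and $\sigma^2/\e^2\le C(1-\theta)$. The claim follows.
\end{proof}

By \eqref{S2} and \eqref{D0}, $\cD_0$ has a positive lower bound on $I$. So for small $\delta$ and $\e$,
\[
\Re\lambda_+(\xi)\le-\tfrac12\xi^2\big(\theta\cD_\e+(1-\theta)\cD_0\big)<0\qquad\text{for }0<|\sigma|\le\delta .
\]
Hence $(\lambda,\xi)=(0,0)$ is the only possibility in Case (i).

\subsection{Case (ii): $\delta\le|\sigma|\le C_1$}
By Lemma \ref{cgl} and compactness, $\det(\hl-M(i\sigma))$ is bounded away from zero for $\kappa\in I$, $\Re\hl\ge0$ and $|\hl|\le C_1$. By \eqref{mf}, $\det\hat E\ne0$ for small $\e$.

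\subsection{Case (iii): $|\sigma|>C_1$}
This case is excluded by Lemma \ref{loc}.

\subsection{Final result}

\begin{theorem}\label{main}
Assume \emph{(H1)--(H3)}, and let $I\subset(-\kappa_E,\kappa_E)$ be a compact interval. The following hold for all $\kappa\in I$ and all sufficiently small $\e>0$, uniformly on $I$.
\begin{itemize}
\item[(a)] If $c_r<d_r$, the standing wave is unstable. The same is true if $c_r>d_r$ and, for each $\kappa\in I$, $P_\kappa$ takes a negative value on $[0,\infty)$.
\item[(b)] Suppose that \eqref{S1} holds and that \eqref{S2} holds for each $\kappa\in I$. Then the wave is diffusively stable if and only if $\cD_\e(\kappa)>0$, and it is unstable if $\cD_\e(\kappa)<0$. The function $\cD_\e$ satisfies \eqref{De}.
\item[(c)] In case \emph{(b)}, suppose that $K\ne0$ and that $0$ is interior to $I$. Then there is a smooth function $\kappa_*(\e)=O(\e)$ such that the wave is diffusively stable for $K(\kappa-\kappa_*(\e))>0$ and unstable for $K(\kappa-\kappa_*(\e))<0$.
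\end{itemize}
\end{theorem}

\begin{proof}
Part (a) was proved in \S\S\ref{s:cop}--\ref{s:mf}. The arguments there are locally uniform in $\kappa$, hence uniform on $I$. Part (b) follows from \S\ref{s:cop}, \S\ref{s:bal} and Cases (i)--(iii).

For (c), $\e\cD_\e$ converges in $C^1(I)$ to $K\kappa/R^2$. By \eqref{R}, $\kappa/R^2$ has positive derivative. So $\e\cD_\e$ is strictly monotone in $\kappa$ for small $\e$, and the implicit function theorem gives its unique zero $\kappa_*(\e)$.
\end{proof}

\begin{remark}\label{rate}
Fix $\kappa$ in case (b) with $K\kappa<0$. Then $\cD_\e\asymp-\e^{-1}$ and $\xi^2\theta\le\e^4/h_0^2$. By \eqref{conv}, the largest growth rate is of order $\e^3$, and the unstable Bloch numbers satisfy $|\xi|\le C\e^{3/2}$.
\end{remark}

\section{Extension to traveling waves}

Replace (H3) by $c_r>0$. Taking $B=0$ in \S\ref{s:ex} gives traveling waves $U(kx+\omega t)$, now with $R^2=(b_r-a_r\kappa^2)/c_r$. These have one neutral mode. Diffusive stability is defined by (D1)--(D3) with a single simple exponent at $0$, which is the condition of \cite{S1}.

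\begin{proposition}\label{tw}
Fix $\kappa^2<\kappa_E^2$. For small $\e$, the traveling wave is diffusively stable if $d_rR^2>b_r$ and \eqref{S2} holds. It is unstable if $d_rR^2<b_r$, or if $P_\kappa$ takes a negative value on $[0,\infty)$.
\end{proposition}

\begin{proof}
The operator $\mathcal B$ commutes with the translations $(y,\tau)\mapsto(y+\phi,\tau-\phi)$. So $E$ splits into an $(\alpha,\alpha^*)$ block and two conjugate scalar blocks. The proof of Lemma \ref{loc} is unchanged.

For bounded $\sigma$, the $\beta$ block is $\lambda+i\omega-\Lambda(k-\xi,\mu)+d\varrho^2+O(\e^3)$. Its zero satisfies
\[
\Re\lambda=\e^2\big(b_r-a_r(\kappa-\sigma)^2-d_rR^2+O(\e)\big),
\]
which gives the first condition.

The remaining block is $\hl-M(\chi)+\e\mathcal E$, and its second column vanishes at $\hl=\chi=0$. Lemma \ref{cgl} applies for $\delta\le|\sigma|\le C_1$. For $|\sigma|\le\delta$, one zero is near $-\hat c_r<0$. The other is $\chi\zeta_\infty(\chi)$, found by balancing as in \S\ref{s:bal}. By \eqref{coef}, its real part is $-\sigma^2(\cD_0+O(\e+|\sigma|))$.
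\end{proof}

\section{Nonlinear stability}

In this section $\mu$ is fixed and suppressed, and $\bar u$ need not be small. We write $\langle t\rangle=1+t$.

\begin{theorem}\label{nl}
Let $\bar u$ be a smooth solution of \eqref{rd} that is $2\pi/k$-periodic in $x$ and $2\pi/\omega$-periodic in $t$. Suppose that $\bar u_x$ and $\bar u_t$ are linearly independent and that \emph{(D1)--(D3)} hold. If $E_0:=\|w_0\|_{L^1}+\|w_0\|_{H^1}$ is sufficiently small, then the solution $u$ with data $\bar u(\cdot,0)+w_0$ is global. Moreover, there is a function $\boldsymbol\psi(x,t)\in\R^2$ such that
\begin{align*}
\|u(t)-\bar u(t)\|_{L^\infty}+\|\boldsymbol\psi(t)\|_{L^\infty}&\le CE_0\langle t\rangle^{-1/2},\\
\big\|u(t)-\bar u\big((\cdot,t)+\boldsymbol\psi(\cdot,t)\big)\big\|_{L^\infty}+\|\boldsymbol\psi_x(t)\|_{L^\infty}&\le CE_0\langle t\rangle^{-1}.
\end{align*}
\end{theorem}

We split the linear evolution as in \cite{JZ,JNRZ}, and use a modulation ansatz with a first-order corrector as in \cite{DSSS,SSSU}. The new feature is that both space and time are modulated. We apply the modulation to $\bar u$, so that no change of time variable is needed.

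\subsection{Linear estimates}
By (D2), $\Pi(\xi)$ has a two-dimensional critical spectral subspace, which is analytic in $\xi$ near $0$. At $\xi=0$ this subspace is spanned by $\bar u_x(\cdot,0)$ and $\bar u_t(\cdot,0)$, and $\Pi(0)$ is the identity on it. On the subspace, $\omega(\Pi(\xi)-1)/(2\pi i\xi)$ is therefore an analytic $2\times2$ matrix. At $\xi=0$ it is real, with the distinct eigenvalues $s_\pm$.

Its eigenvectors are thus analytic in $\xi$. They give solutions $e^{\lambda_jt+i\xi x}\phi_j(\xi;x,t)$, $j=\pm$, and dual functions $\tilde\phi_j$, all smooth and doubly periodic. We normalize so that $\phi_j(-\xi)=\overline{\phi_j(\xi)}$, and write
\[
\phi_j=\phi_j^0+i\xi\phi_j^1+O(\xi^2),\qquad \phi_j^0=\mathbf e_j\cdot\nabla_{x,t}\bar u,\qquad \mathbf e_j\in\R^2 .
\]
The terms of order $\xi$ in the linear equation give
\begin{equation}\label{corr}
(\partial_t-L)\phi_j^1+s_j\phi_j^0-2D\partial_x\phi_j^0=0 .
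\end{equation}

Let $\check g$ be the Bloch transform, so that $g(x)=\int_{-k/2}^{k/2}e^{i\xi x}\check g(\xi,x)\,d\xi$. Let $\eta(\xi)$ be an even smooth cutoff with small support, equal to $1$ near $0$. Let $\eta_1(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Define the real operators
\[
G_j(t,t')g=\eta_1(t-t')\int\eta(\xi)\,e^{\lambda_j(\xi)(t-t')+i\xi x}\big(\tilde\phi_j(\xi;\cdot,t'),\check g(\xi,\cdot)\big)_{L^2_{\rm per}}\,d\xi .
\]
Write the evolution operator of $v_t=Lv$ as
\begin{equation}\label{dec}
G(t,t')=\sum_j(\phi_j^0+\phi_j^1\partial_x)G_j(t,t')+\tilde G(t,t').
\end{equation}

\begin{lemma}\label{lin}
Let $T=t-t'>0$, and let $\mathfrak d$ be any of $\partial_x^2$, $\partial_x^3$, $\partial_x\partial_t$, $\partial_t-s_j\partial_x$. For some $\gamma>0$,
\begin{gather*}
\langle T\rangle^{1/4}\|G_jg\|_{L^2}+\langle T\rangle^{3/4}\|\partial_xG_jg\|_{L^2}+\langle T\rangle^{5/4}\|\mathfrak d\,G_jg\|_{L^2}\le C\|g\|_{L^1},\\
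\|\tilde Gg\|_{H^1}\le C\langle T\rangle^{-5/4}\|g\|_{L^1}+Ce^{-\gamma T}\min\big(T^{-1/2}\|g\|_{L^2},\|g\|_{H^1}\big).
\end{gather*}
\end{lemma}

\begin{proof}
The inner product in $G_j$ is bounded by $C\|g\|_{L^1}$. On the support of $\eta$ we have $\Re\lambda_j\le-\xi^2/C$, and each $\mathfrak d$ has symbol $O(\xi^2)$. Plancherel's theorem gives the first estimate. The terms containing $\eta_1'$ vanish for $T\ge2$.

The operator $\tilde G$ is a sum of three parts. The first comes from $\phi_j-\phi_j^0-i\xi\phi_j^1=O(\xi^2)$, and is bounded in the same way. The second comes from $1-\eta_1$; it is bounded from $L^1$ to $H^1$ and vanishes for $T\ge2$. The third is the evolution of all remaining modes. For these, (D1), (D2) and compactness in $\xi$ give a spectral radius uniformly less than $1$, and hence uniform exponential decay. The factor $T^{-1/2}$ comes from parabolic smoothing.
\end{proof}

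\subsection{The perturbation equations}
For real functions $\psi=(\psi_+,\psi_-)$, put $\boldsymbol\psi=\sum\psi_j\mathbf e_j$ and $\mathbf p=(x,t)+\boldsymbol\psi(x,t)$. Define $v$ and $W$ by
\begin{equation}\label{ans}
u=\bar u(\mathbf p)+\sum_j\psi_{j,x}\phi_j^1(\mathbf p)+v,\qquad W=\sum_j(\psi_j\phi_j^0+\psi_{j,x}\phi_j^1)+v,
\end{equation}
and let
\[
\mathcal Y=|v|+|\psi_{xx}|+|\psi_{xxx}|+|\psi_{xt}|+\sum_j|\psi_{j,t}-s_j\psi_{j,x}| .
\]

\begin{lemma}\label{cancel}
The function $\cN:=(\partial_t-L)W$ is a smooth function of $(x,t)$, $v$, $\psi$, and the derivatives $\psi_x,\psi_t,\psi_{xx},\psi_{xt},\psi_{xxx}$. As long as $v$ and $\psi_x$ are bounded,
\begin{equation}\label{N}
|\cN|\le C\big(|\psi|+|\psi_x|+|v|\big)\mathcal Y+C|\psi_x|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\mathbf q\in\R^2$, let $\mathcal J(\mathbf q)$ denote the expression
\[
\sum_j\Big[(\psi_{j,t}-s_j\psi_{j,x})\phi_j^0+\psi_{j,xt}\phi_j^1-\psi_{j,xx}D(\phi_j^0+2\partial_x\phi_j^1)-\psi_{j,xxx}D\phi_j^1\Big],
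\]
in which $\phi_j^0$, $\phi_j^1$ and $\partial_x\phi_j^1$ are evaluated at $\mathbf q$, and the derivatives of $\psi$ at $(x,t)$. By \eqref{corr},
\[
\cN=v_t-Dv_{xx}-F_u(\bar u)v+\mathcal J(x,t).
\]
Now insert \eqref{ans} into \eqref{rd}, and use the equation for $\bar u$ and \eqref{corr}, both at the point $\mathbf p$. This gives
\[
0=v_t-Dv_{xx}-F_u(\bar u(\mathbf p))v+\mathcal J(\mathbf p)+O\big(|\psi_x|(|\psi_x|+|\psi_t|+|\psi_{xx}|)+|v|^2\big),
\]
where the remainder contains no derivative of $v$. Subtract the two identities. The differences between evaluation at $\mathbf p$ and at $(x,t)$ are $O(|\psi|\mathcal Y)$. Since $|\psi_t|\le C(|\psi_x|+\mathcal Y)$, we obtain \eqref{N}.
\end{proof}

The corrector $\phi_j^1$ removes from \eqref{N} the term $|\psi||\psi_x|$, whose $L^1$ norm is not integrable in time.

\subsection{Proof of Theorem \ref{nl}}
The difference $u-\bar u$ exists in $C([0,t_{\max});H^1)$, and it can be continued as long as its $H^1$ norm stays bounded. Define
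\begin{equation}\label{psi}
\psi_j(t)=G_j(t,0)w_0+\int_0^tG_j(t,t')\cN(t')\,dt' .
\end{equation}
Since $G_j(t,t')=0$ for $t-t'\le1$, equations \eqref{ans} and \eqref{psi} determine $\psi$ and $v$ successively on $[0,1]$, $[1,2]$, and so on. In particular $\psi(0)=0$ and $W(0)=w_0$. Duhamel's formula for $W$, together with \eqref{dec} and \eqref{psi}, gives
\begin{equation}\label{v}
v(t)=\tilde G(t,0)w_0+\int_0^t\tilde G(t,t')\cN(t')\,dt' .
\end{equation}

Consider the continuous function
\[
\mathcal M(t)=\sup_{t'\le t}\Big(\langle t'\rangle^{1/4}\|\psi\|_{L^2}+\langle t'\rangle^{3/4}\|\psi_x\|_{L^2}+\langle t'\rangle^{5/4}\big(\|v\|_{H^1}+\|\mathcal Y\|_{L^2}\big)\Big).
\]
The inequality $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f_x\|_{L^2}$ gives
\begin{equation}\label{inf}
\|\psi\|_{L^\infty}\le C\mathcal M\langle t\rangle^{-1/2},\qquad \|\psi_x\|_{L^\infty}+\|v\|_{L^\infty}\le C\mathcal M\langle t\rangle^{-1}.
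\end{equation}
As long as $\mathcal M\le1$, \eqref{N} therefore yields
\[
\|\cN(t)\|_{L^1}+\|\cN(t)\|_{L^2}\le C\mathcal M(t)^2\langle t\rangle^{-3/2}.
\]

We apply Lemma \ref{lin} to \eqref{psi} and \eqref{v}, and use
\[
\int_0^t\langle t-t'\rangle^{-m}\langle t'\rangle^{-3/2}\,dt'\le C\langle t\rangle^{-m},\qquad m=\tfrac14,\tfrac34,\tfrac54 .
\]
The result is $\mathcal M(t)\le C(E_0+\mathcal M(t)^2)$. Since $\mathcal M(0)\le CE_0$, continuity gives $\mathcal M(t)\le2CE_0$ on $[0,t_{\max})$ when $E_0$ is small. By \eqref{ans}, $\|u-\bar u\|_{H^1}$ stays bounded, so $t_{\max}=\infty$. The stated rates follow from \eqref{ans} and \eqref{inf}. \qed

\appendix
\section{An example}\label{ex}

For $w\in\C^2$ and $f\in\R$, consider the system
\begin{align*}
w_t&=(D_1+i)w_{xx}+(M_1+2i+\mu)w+\big(g_1|q|^2+g_2f\big)\,q\,\rr_1,\\
f_t&=f_{xx}-f+|q|^2,
\end{align*}
where $q=\ell_1w$, $g_1,g_2\in\C$, and
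\[
D_1=\begin{pmatrix}1/2&0\\0&2\end{pmatrix},\quad M_1=\begin{pmatrix}2&-3\\3&-4\end{pmatrix},\quad \rr_1=\begin{pmatrix}2\\1\end{pmatrix},\quad \ell_1=\tfrac13\begin{pmatrix}2&-1\end{pmatrix}.
\]
This has the form \eqref{rd} with $N=5$.

The matrix $M_1-k^2D_1$ has determinant $(k^2-1)^2$ and trace $-2-\frac52k^2$. At $k=1$, its right and left null vectors are $\rr_1$ and $\ell_1$. Hence (H1) and (H2) hold, with
\[
k_*=\omega_*=1,\qquad s=-2,\qquad a=\tfrac89+i,\qquad b=1 .
\]
For $q=Ae^{i(t+x)}+Be^{i(t-x)}$, the second-order response is $f=|A|^2+|B|^2+\frac25\Re(A\bar Be^{2ix})$. So $c=-g_1-g_2$ and $d=-2g_1-\frac65g_2$, and every pair $(c,d)$ can be realized.

Take $g_1=(7-5i)/4$ and $g_2=5(-3+i)/4$. Then $c=2$ and $d=1+i$, so (H3) and \eqref{S1} hold, and $K<0$. With $m=a_r\kappa^2$, we have $R^2=(1-m)/3$ and
\[
P_\kappa(z)=(a_rz+2R^2)^2\big(|a|^2z+4a_r(R^2-m)\big)-4a_rmz^2 .
\]
Thus $P_\kappa(0)>0$ exactly when $R^2>m$, that is, when $\kappa^2<9/32$. In that case $P_\kappa(z)\ge4a_r(2|a|^2R^2-m)z^2>0$ for $z>0$ as well.

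The mean-field equations therefore predict stability for all $|\kappa|<3/\sqrt{32}$. By Theorems \ref{main} and \ref{nl}, for fixed $\kappa$ and small $\e$, the standing wave is nonlinearly stable if $-3/\sqrt{32}<\kappa<0$, and unstable if $0<\kappa<3/\sqrt{32}$.

\end{document}
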